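\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,theorem,latexsym,parskip}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Conjugates of singular K3 surfaces\\ without class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Sch\"utt's theorem that the transcendental lattices of the Galois conjugates of a singular K3 surface make up exactly one genus. Class field theory, composition of forms and the Shioda-Mitani decomposition theory are replaced by Kronecker's congruence and the Smith normal form of a $2\times2$ matrix.
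\end{abstract}

\section{Introduction}

By the work of Shioda and Inose \cite{SI}, a singular K3 surface is determined by its transcendental lattice, a positive definite binary quadratic form. Galois conjugation may change this form. In fact, the conjugates run through precisely the genus of the form (Thm.~\ref{Thm:genus}). This was shown by Shimada \cite[Thm.~3 (T)]{Shimada} for fundamental discriminants and by Sch\"utt \cite{Schuett} in general. It yields a lower bound for the degree of any field of definition.

Sch\"utt's proof combines the id\`elic main theorem of complex multiplication, the Shioda-Mitani criterion for two products of CM elliptic curves to be isomorphic \cite[Prop.~4.5]{SM}, Gauss' principal genus theorem and Nikulin's discriminant forms. Shimada subsequently gave a version without id\`eles \cite[\S4]{Shimada2}. It retains the other ingredients and compares the Artin maps of two ring class fields. Laface's study of the field of moduli \cite{Laface2} builds on the same tools.

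Here we keep the passage from K3 surfaces to products of elliptic curves, and replace the rest by direct calculation. Writing $[a,b,c]$ for the form $ax^2+bxy+cy^2$, we show that both the genus and the Galois action are described by the single operation
\[
[a,b,n^2c]\;\longmapsto\;[n^2a,b,c].
\]
For the genus, this is read off from a Smith normal form (Lem.~\ref{Lem:genus}). For the Galois action, the point is that one of the two elliptic curves is an explicit quotient of the other, so only one curve has to be conjugated (Prop.~\ref{Prop:key}). The required automorphism comes from Kronecker's congruence (Lem.~\ref{Lem:Frob}). Neither the conductor nor the degree of primitivity has to be tracked.

Sect.~\ref{s:CM} and \ref{s:K3} supply what we need about elliptic curves and K3 surfaces. The theorem is stated in Sect.~\ref{s:genus} and proved in Sect.~\ref{s:abelian}. We end with an example and some remarks. All varieties are taken over $\C$.

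\section{CM elliptic curves}
\label{s:CM}

We begin by fixing notation. A \emph{form} is a positive definite matrix
\[
Q=[a,b,c]=\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},\qquad a,b,c\in\Z.
\]
It need not be \emph{primitive}, i.e.~we allow $\gcd(a,b,c)>1$. We write $Q\sim Q'$ for equivalence under $\SL_2(\Z)$. Throughout the paper, the discriminant $d=b^2-4ac<0$ is fixed. Let
\[
K=\Q(\sqrt d),\qquad \omega=\frac{-b+\sqrt d}{2},\qquad \OO=\Z+\Z\omega,
\]
where $\operatorname{Im}\sqrt d>0$. The number $\omega$ depends on the middle coefficient $b$ of the form at hand, but the order $\OO$ does not. Put $E_\tau=\C/(\Z+\Z\tau)$ and $E_Q=E_{\omega/a}$. In particular, $E_\omega=\C/\OO$. We shall use three elementary facts (cf.~\cite[\S\S2, 7, 10]{C}):
\begin{enumerate}
\item[(a)] If $Q\sim Q'$, then $E_Q\cong E_{Q'}$.
\item[(b)] Up to isomorphism, the elliptic curves with endomorphism ring $\OO$ are the $E_Q$ with $Q$ primitive of discriminant $d$. They are finite in number.
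\item[(c)] A primitive form is equivalent to one whose first coefficient is prime to any prescribed non-zero integer.
\end{enumerate}

We identify an endomorphism of an elliptic curve $E$ with the number by which it multiplies the invariant differential. Then $\sigma\in\Aut(\C)$ carries the endomorphism $\alpha$ of $E$ to the endomorphism $\sigma(\alpha)$ of $E^\sigma$. Since $\sigma(\OO)=\OO$, the finite set
\[
J=\{j(E);\ \End(E)=\OO\}
\]
is stable under $\Aut(\C)$. Hence it generates a finite Galois extension $F/\Q$. Our only information about $\Gal(F/\Q)$ will come from the following consequence of the $q$-expansion of $j$:

\begin{Theorem}[Kronecker's congruence, cf.~{\cite[Thm.~11.18]{C}}]\label{Thm:Kronecker}
For every prime $p$, there is a polynomial $\Phi_p\in\Z[x,y]$ such that $\Phi_p(j(p\tau),j(\tau))=0$ for all $\tau$ in the upper half plane, and
\[
\Phi_p(x,y)\equiv(x^p-y)(x-y^p)\mod p.
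\]
\end{Theorem}

Choose a positive multiple $N_0$ of $d$ such that the elements of $J$ are integral and pairwise incongruent at every prime of $F$ not dividing $N_0$. The next lemma amounts to the classical irreducibility of the class equation (cf.~\cite{W}). We include the short proof, which follows Dedekind's argument for cyclotomic polynomials.

\begin{Lemma}\label{Lem:Frob}
Let $[n,b,c]$ be a form of discriminant $d$ with $n$ prime to $N_0$. Then $E_\omega^\sigma\cong E_{\omega/n}$ for some $\sigma\in\Aut(\C/K)$.
\end{Lemma}

\emph{Proof:} Since $n$ is prime to $d$, it is prime to $b$. For each positive $k\mid n$, the form $[k,b,cn/k]$ is therefore primitive, so $j(\omega/k)\in J$. Let $p$ be a prime with $kp\mid n$, and put $u=j(\omega/k)$, $v=j(\omega/kp)$. Take a prime $\mathfrak P$ of $F$ above $p$ and a Frobenius element $\phi\in\Gal(F/\Q)$ at $\mathfrak P$. By Thm.~\ref{Thm:Kronecker},
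\[
(\phi(u)-v)(u-\phi(v))\equiv\Phi_p(u,v)=0\mod\mathfrak P.
\]
The choice of $N_0$ gives $\phi(u)=v$ or $u=\phi(v)$. Passing from $k=1$ to $k=n$ one prime at a time, we find $\sigma\in\Aut(\C)$ with $\sigma(j(\omega))=j(\omega/n)$. Finally, $j(\omega)$ is real because $\overline\OO=\OO$. If $\sigma$ is non-trivial on $K$, we can thus precede it by complex conjugation. \qed

\section{Singular K3 surfaces}
\label{s:K3}

For a K3 surface or abelian surface $S$, the \emph{transcendental lattice} is $T_S=NS(S)^\perp\subset H^2(S,\Z)$. By Lefschetz' theorem on $(1,1)$-classes, it is the smallest primitive sublattice whose complexification contains $H^{2,0}(S)$.

The surface is \emph{singular} if $T_S$ has rank two. Then $T_S$ is even and positive definite. We orient it by calling a basis $(x,y)$ positive if $H^{2,0}(S)$ is spanned by $\tau x+y$ with $\operatorname{Im}\tau>0$. The Gram matrices of the positive bases make up an $\SL_2(\Z)$-class of forms $[T_S]$. We write $T_S\sim Q$ if $Q$ lies in this class.

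The following two results are the geometric input of \cite{Schuett}, and we take them over.

\begin{Theorem}[Shioda-Inose {\cite[Thm.~4]{SI}}]\label{Thm:SI}
Two singular K3 surfaces $X,X'$ are isomorphic if and only if $[T_X]=[T_{X'}]$.
\end{Theorem}

\begin{Theorem}[Shioda-Inose \cite{SI}, Inose \cite{Inose}; cf.~\cite{Sandwich}, {\cite[\S2.1]{KK}}]\label{Thm:Inose}
For $i=1,2$, let $E_i:y^2=x^3+r_ix+s_i$ be an elliptic curve with discriminant $\Delta_i=-16(4r_i^3+27s_i^2)$. The smooth minimal model $X(E_1,E_2)$ of
\[
y^2=x^3-3r_1r_2\,x+\tfrac1{64}\left(\Delta_1t+864\,s_1s_2+\Delta_2t^{-1}\right)
\]
is a K3 surface, and there is a Hodge isometry $T_{X(E_1,E_2)}\cong T_{E_1\times E_2}$.
\end{Theorem}

As the coefficients of this equation are polynomials over $\Q$ in $r_i,s_i$, we have
\begin{equation}\label{eq:conj}
X(E_1,E_2)^\sigma\cong X(E_1^\sigma,E_2^\sigma)\qquad\text{for all }\sigma\in\Aut(\C).
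\end{equation}

\section{The genus of the transcendental lattice}
\label{s:genus}

In this section, we describe the genus in a way suited to our purpose and state the main theorem. Two forms lie in the same \emph{genus} if they are equivalent over $\Z_p$ for every prime $p$. They then share the discriminant and the degree of primitivity. We regard a genus as a set of $\SL_2(\Z)$-classes. An equivalent definition, which goes back to Eisenstein and Smith, is the following:

\begin{Theorem}[cf.~\cite{Siegel}, {\cite[Thm.~3.21]{C}}]\label{Thm:rational}
Two forms $Q,Q'$ of discriminant $d$ lie in the same genus if and only if, for every $N\geq1$, there is a matrix $g\in\GL_2(\Q)$ with denominators prime to $N$ such that $Q'={}^tgQg$.
\end{Theorem}

(The statement in \cite{C} is for primitive forms. The general case follows upon dividing by the common degree of primitivity.)

\begin{Lemma}\label{Lem:genus}
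Two forms $Q,Q'$ lie in the same genus if and only if, for every $N\geq1$, there are integers $a,b,c$ and $n\geq1$ such that $n$ is prime to $N$ and
\[
Q\sim[a,b,n^2c],\qquad Q'\sim[n^2a,b,c].
\]
\end{Lemma}

\emph{Proof:} The matrix $\delta=\diag(n,1/n)$ transforms $[a,b,n^2c]$ into $[n^2a,b,c]$. Hence the condition is sufficient.

Conversely, let $Q,Q'$ lie in the same genus and fix $N$. Applying (c) to the primitive part of $Q$, we may assume that $Q=m[a_0,b_0,c_0]$ with $a_0$ prime to $N$. Take $g$ as in Thm.~\ref{Thm:rational}, so $\det g=\pm1$. After multiplying $g$ on the left by the reflection $\left(\begin{smallmatrix}1&b_0/a_0\\0&-1\end{smallmatrix}\right)$ of $Q$ if necessary, we have $\det g=1$.

Let $n$ be the least common denominator of the entries of $g$; it is prime to $N$. The integral matrix $ng$ has coprime entries and determinant $n^2$, so its elementary divisors are $1$ and $n^2$. That is, $g=U\delta V$ with $U,V\in\SL_2(\Z)$. Write ${}^tUQU=[a,b,c']$. Then $Q'\sim[n^2a,b,c'/n^2]$, and $c=c'/n^2$ is an integer because $Q'$ is even. \qed

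For prime $n$, the operation in the lemma is a neighbour step in the sense of Kneser \cite{Kneser}. We now come to the main theorem.

\begin{Theorem}[Sch\"utt \cite{Schuett}]\label{Thm:genus}
Let $X$ be a singular K3 surface whose intersection form on $T_X$ has discriminant $d$, and let $K=\Q(\sqrt d)$. Then
\[
\{[T_{X^\sigma}];\ \sigma\in\Aut(\C/K)\}=\text{genus of }T_X.
\]
If $X$ is defined over a number field $L$ which is Galois over $K$, the same holds with $\Gal(L/K)$ in place of $\Aut(\C/K)$.
\end{Theorem}

The second statement follows from the first, since $\Aut(\C/K)$ surjects onto $\Gal(L/K)$.

\begin{Corollary}
If $X$ has a model over a number field $L$, then the number of classes in the genus of $T_X$ divides $[LK:K]$.
\end{Corollary}

\emph{Proof:} By Thm.~\ref{Thm:SI} and \ref{Thm:genus}, this number is the length of the $\Aut(\C/K)$-orbit of the isomorphism class of $X$. The stabiliser contains $\Aut(\C/LK)$, which has index $[LK:K]$. \qed

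Following Shioda and Mitani \cite{SM}, we attach to $Q=[a,b,c]$ the abelian surface
\[
A_Q=E_Q\times\C/\OO=E_{\omega/a}\times E_\omega.
\]
By (a), it depends only on the class of $Q$. In the next section, we prove:

\begin{Theorem}\label{Thm:abelian}
For every form $Q$ of discriminant $d$, we have $T_{A_Q}\sim Q$ and
\[
\{[T_{A_Q^\sigma}];\ \sigma\in\Aut(\C/K)\}=\text{genus of }Q.
\]
\end{Theorem}

This implies Thm.~\ref{Thm:genus}. Indeed, if $T_X\sim Q$, then $X\cong X(E_{\omega/a},E_\omega)$ by Thm.~\ref{Thm:SI} and \ref{Thm:Inose}. Hence (\ref{eq:conj}) and Thm.~\ref{Thm:Inose} give $[T_{X^\sigma}]=[T_{A_Q^\sigma}]$ for every $\sigma$.

\section{Singular abelian surfaces}
\label{s:abelian}

We first compute the transcendental lattices of the products that will occur. For $a_2=1$, the formula is due to Shioda and Mitani \cite[\S3]{SM}. Formulas of this kind for general products can be found in \cite{Laface}.

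\begin{Lemma}\label{Lem:product}
Let $[a_1a_2,b,c]$ be a form of discriminant $d$ with positive integers $a_1,a_2$ and $\gcd(a_2,b)=1$. Then $A=E_{\omega/a_1}\times E_{\omega/a_2}$ is singular, and $T_A\sim[a_1a_2,b,c]$.
\end{Lemma}

\emph{Proof:} Put $\tau_i=\omega/a_i$ and $\tau=\omega/(a_1a_2)$, so that
\[
\tau_1=a_2\tau,\qquad \tau_2=a_1\tau,\qquad \tau_1\tau_2=-b\tau-c.
\]
Let $u_i,v_i$ be the basis of $H^1(E_{\tau_i},\Z)$ dual to $1,\tau_i$. Then $H^{2,0}(A)$ is spanned by
\[
(u_1+\tau_1v_1)(u_2+\tau_2v_2)=\tau x+y,
\]
where
\[
x=a_1\,u_1v_2+a_2\,v_1u_2-b\,v_1v_2,\qquad y=u_1u_2-c\,v_1v_2.
\]
The coefficients of $x$ are coprime, and $u_1u_2$ occurs only in $y$, with coefficient $1$. Hence $x,y$ span a primitive sublattice of $H^2(A,\Z)$. As $\operatorname{Im}\tau>0$, they form a positive basis of $T_A$. Since $u_1v_1u_2v_2$ is the orientation class, we obtain $x^2=2a_1a_2$, $x\cdot y=b$ and $y^2=2c$. \qed

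The next proposition matches the Galois action with the operation of Lem.~\ref{Lem:genus}. Its proof uses the standard device of dividing by a subgroup defined through endomorphisms (cf.~\cite[Ch.~II, \S\S1--2]{Silverman}).

\begin{Proposition}\label{Prop:key}
Let $Q=[a,b,n^2c]$ have discriminant $d$, where $a,b,c,n$ are integers, $n\geq1$ and $\gcd(n,b)=1$. If $\sigma\in\Aut(\C/K)$ satisfies $E_\omega^\sigma\cong E_{\omega/n}$, then
\[
T_{A_Q^\sigma}\sim[n^2a,b,c].
\]
\end{Proposition}

\emph{Proof:} For an elliptic curve $E$ with $\omega\in\End(E)$, let $E^\sharp=E/\omega(E[a])$, where $E[a]$ denotes the $a$-torsion subgroup. Since $\sigma$ fixes $\omega$, we have $(E^\sharp)^\sigma\cong(E^\sigma)^\sharp$.

Let $E=E_{\omega/k}$ with $k=1$ or $k=n$. From $\omega^2=-b\omega-an^2c$, we see that $\omega\in\End(E)$ and that $\omega(E[a])$ is generated by
\[
\frac\omega a\qquad\text{and}\qquad\frac{\omega^2}{ak}\equiv-\frac{b\omega}{ak}\mod\Z.
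\]
Hence $E^\sharp$ has period lattice $\Z+(a\Z+k\Z+b\Z)\frac{\omega}{ak}$. As $\gcd(k,b)=1$, this says $E_{\omega/k}^\sharp=E_{\omega/ak}$. Therefore
\[
A_Q^\sigma=(E_\omega^\sharp\times E_\omega)^\sigma\cong E_{\omega/n}^\sharp\times E_{\omega/n}=E_{\omega/an}\times E_{\omega/n}.
\]
Now apply Lem.~\ref{Lem:product} with $a_1=an$ and $a_2=n$. \qed

\emph{Proof of Thm.~\ref{Thm:abelian}:} Lem.~\ref{Lem:product} with $a_2=1$ gives $T_{A_Q}\sim Q$.

Let $Q'$ lie in the genus of $Q$. By Lem.~\ref{Lem:genus}, we may assume that $Q=[a,b,n^2c]$ and $Q'=[n^2a,b,c]$ with $n$ prime to $N_0$, hence to $b$. Lem.~\ref{Lem:Frob}, applied to $[n,b,anc]$, provides $\sigma\in\Aut(\C/K)$ with $E_\omega^\sigma\cong E_{\omega/n}$. By Prop.~\ref{Prop:key}, $T_{A_Q^\sigma}\sim Q'$.

Conversely, let $\sigma\in\Aut(\C/K)$ and $N\geq1$, and write $Q=[a,b_0,c_0]$. By (a)--(c), we have $(\C/\OO)^\sigma\cong E_R$ for a form $R=[n,b_1,c_1]$ of discriminant $d$ with $n$ prime to $adN$. In particular, $n$ is prime to $b_1$. Since $b_0\equiv b_1\bmod 2$, the Chinese remainder theorem gives an integer $k$ with
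\[
nk\equiv\tfrac12(b_0-b_1)\mod a,\qquad b_1k\equiv-c_1\mod n.
\]
Put $b=b_1+2nk$, which is again prime to $n$. Then $b\equiv b_0\bmod 2a$, so the integer
\[
\tfrac14(b^2-d)=n(c_1+b_1k+nk^2)
\]
is divisible by $a$. It is also divisible by $n^2$, so it equals $an^2c$ for some $c\in\Z$. Thus $Q\sim[a,b,n^2c]$ and $R\sim[n,b,anc]$. The second equivalence means that $E_\omega^\sigma\cong E_{\omega/n}$. By Prop.~\ref{Prop:key}, $T_{A_Q^\sigma}\sim[n^2a,b,c]$. As $N$ was arbitrary, Lem.~\ref{Lem:genus} places $T_{A_Q^\sigma}$ in the genus of $Q$. \qed

\section{Applications and Remarks}

\subsection{Complex conjugation}

Complex conjugation takes $A_{[a,b,c]}$ to $A_{[a,-b,c]}$, and these two forms lie in the same genus. Hence Thm.~\ref{Thm:genus} also holds with $\Aut(\C)$ in place of $\Aut(\C/K)$. In view of Thm.~\ref{Thm:SI}, two singular K3 surfaces are conjugate if and only if their transcendental lattices lie in the same genus.

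\subsection{Example: $d=-92$}

Let $X$ have the imprimitive intersection form $Q=[2,2,12]$. The two factors of $A_Q$ then have different endomorphism rings, but this does not affect the calculation. With $n=3$, we have
\[
Q\sim[2,\pm14,36]\;\longmapsto\;[18,\pm14,4]\sim[4,\pm2,6].
\]
The curves $E_{\omega/3}$ belong to the forms $[3,\pm14,24]\sim[3,\pm2,8]$. By Prop.~\ref{Prop:key}, any $\sigma\in\Aut(\C/K)$ taking $\C/\OO$ to $E_{[3,\pm2,8]}$ satisfies $T_{X^\sigma}\sim[4,\pm2,6]$. Together with $Q$, these two classes make up the genus.

\subsection{Concluding remarks}

Every singular abelian surface is isomorphic to some $A_Q$ by \cite{SM}. Hence Thm.~\ref{Thm:abelian} also recovers Sch\"utt's result for all singular abelian surfaces.

For Thm.~\ref{Thm:genus}, the results quoted beyond elementary facts are Thm.~\ref{Thm:SI} and \ref{Thm:Inose}, which are shared with the earlier proofs, and two textbook statements. Thm.~\ref{Thm:rational} takes the place of the principal genus theorem and of discriminant forms. Thm.~\ref{Thm:Kronecker} takes the place of the main theorem of complex multiplication. We never use that $FK/K$ is abelian, nor the group structure on classes of forms, nor a criterion for two abelian surfaces to be isomorphic.

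\end{document}
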